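\documentclass[journal]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Lie}{\mathcal{L}_f}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Polynomial Lyapunov Functions for Stable\\
Homogeneous Vector Fields: An Exact Planar Test\\
and Undecidability in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

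\maketitle

\begin{abstract}
Liu and Fitzsimmons showed that a globally asymptotically stable homogeneous
polynomial vector field may have no polynomial Lyapunov function. We determine
when it has one. In every dimension, a strict homogeneous polynomial Lyapunov
function exists if and only if a weak local real-analytic one does, and both
are characterised by a plurisubharmonicity condition. In the plane we give an
explicit criterion and prove that it is decidable. For the two-parameter
family of Liu and Fitzsimmons it reads $|b|^{2/3}<1+a^{2/3}$. In every
sufficiently large dimension the question is undecidable, even along a fixed
segment of cubic vector fields that are all globally asymptotically stable.
\end{abstract}

\section{Introduction}\label{sec:introduction}

\IEEEPARstart{A}{polynomial} Lyapunov function is a finite certificate of
stability, and certificates of a given degree can be searched for by
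quantifier elimination \cite{tarski}. If the search fails, one raises the
degree and tries again. It is natural to ask for which systems this procedure
terminates, and whether one can tell in advance. These questions are closely
tied to Arnold's problem on the decidability of stability \cite{arnold}.

For homogeneous vector fields, asymptotic stability always has a homogeneous
certificate \cite{rosier}, which can be chosen rational \cite{aek}. Ahmadi
conjectured that it can be chosen polynomial when the vector field is
polynomial \cite{ahmadi,ap}. Liu and Fitzsimmons \cite{lf} refuted the
conjecture with the planar cubic fields $f_{a,b}$ given in polar coordinates by
\begin{equation}\label{eq:family}
    \dot r=r^3(-a+b\cos2\theta),\qquad \dot\theta=r^2,\qquad a>0.
\end{equation}
They showed that these fields are globally asymptotically stable and have no
homogeneous polynomial Lyapunov function if $|b|\geq2(a+1)$. For
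$(a,b)=(1,5)$ they also excluded local real-analytic Lyapunov functions.

Since then, Korda has proved that Lyapunov stability of homogeneous polynomial
vector fields is undecidable \cite{korda}, and Shevchenko, Liu, and Liu have
proved the same for global asymptotic stability, in every odd degree $d\geq3$
and every large dimension \cite{sll}. Zhao, Zhao, and Gan have obtained
exponential lower bounds on the degree of polynomial Lyapunov functions for
nonhomogeneous exponentially stable systems \cite{zzg}. These results do not
say which stable homogeneous fields have a polynomial Lyapunov function, even
within the family \eqref{eq:family}.

This paper answers that question. We characterise such fields in every
dimension, and show that allowing weak, local, real-analytic Lyapunov functions
does not enlarge the class. For planar fields of any degree we turn the
question into a finite semialgebraic test. For \eqref{eq:family}, the
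sufficient condition $|b|\geq2(a+1)$ is replaced by the necessary and
sufficient condition $|b|\geq(1+a^{2/3})^{3/2}$. In large dimensions no finite
test exists: no algorithm can tell the counterexamples to the conjecture from
the other stable fields. Unlike those of \cite{korda,sll}, all the instances
in our reduction are globally asymptotically stable.

The planar proof starts, as in \cite{lf}, by factoring the candidate. Convex
duality then converts non-existence into an extremal problem for holomorphic
maps of the disk into a quadrant, which Pick's theorem makes finite
dimensional. For undecidability, we take a member of \eqref{eq:family} lying
exactly on the threshold and couple it to a flow that simulates a Turing
machine. The coupling never destroys stability, and it supplies a small amount
of extra damping precisely when the machine has no infinite run.

\section{Problem and Main Result}\label{sec:main}

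Throughout, $f$ is a homogeneous polynomial vector field of odd degree $d$ on
$\R^n$, with $n\geq2$. Even degrees are incompatible with asymptotic
stability. We write $\Lie V=\nabla V\cdot f$ and denote the unit sphere by
$S$. A \emph{form} is a real homogeneous polynomial. We say that $f$ is GAS if
the origin is globally asymptotically stable for $\dot x=f(x)$.

\begin{definition}
A homogeneous function $Q$ of positive degree, of class $C^1$ away from the
origin, is \emph{strict on} a set $Z\subset S$ if $Q>0$ and $\Lie Q<0$ on $Z$.
A \emph{Lyapunov form} is a form that is strict on $S$.
\end{definition}

By Lyapunov's direct method and Rosier's converse theorem
\cite[Thm.~2]{rosier}, $f$ is GAS if and only if some homogeneous function is
strict on $S$.

Let $\mathcal U_n$ be the set of smooth plurisubharmonic functions $u$ on
$\CC^n\setminus\{0\}$ such that $u(cz)=\log|c|+u(z)$ for all complex $c\neq0$.
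Plurisubharmonic means that $(\partial^2u/\partial z_j\partial\bar z_k)$ is
positive semidefinite.

For $n=2$, write the system as
\begin{equation}\label{eq:polar}
    \dot r=r^dR(\zeta),\qquad \dot\theta=r^{d-1}\Omega(\zeta),
    \qquad \zeta=\e^{2i\theta}.
\end{equation}
Here $R$ and $\Omega$ are Laurent polynomials of degree at most $(d+1)/2$,
real on the unit circle $\TT$. Let $\DD$ be the open unit disk and
$\mean{\cdot}$ the mean over $\zeta\in\TT$. Let $\mathcal C$ be the set of
holomorphic functions $\Psi\not\equiv0$ on $\DD$ such that
\[
    \re\Psi\geq0\ \text{ on }\DD,\qquad
    \Omega\im\Psi\geq0\ \text{ a.e. on }\TT,
\]
where the second condition refers to radial boundary values.

\begin{theorem}[Main result]\label{thm:main}
The following statements hold.
\begin{enumerate}
\item If $f$ is GAS, then the following are equivalent:
  \begin{enumerate}
  \item $f$ has a Lyapunov form;
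  \item some function $V$, real-analytic near the origin with $V(0)=0$,
  satisfies $V>0$ and $\Lie V\leq0$ on a punctured neighbourhood of the
  origin;
  \item some $u\in\mathcal U_n$ satisfies $\Lie u<0$ on $S$.
  \end{enumerate}

\item Let $n=2$ and $\Omega\not\equiv0$. Then $f$ has a Lyapunov form if and
only if $R<0$ at every zero of $\Omega$ on $\TT$ and
\begin{equation}\label{eq:J}
    J(\Psi):=\mean{\frac R\Omega\im\Psi}-\re\Psi(0)<0
\end{equation}
for every $\Psi\in\mathcal C$. The value $-\infty$ is allowed.

\item The field \eqref{eq:family} has a Lyapunov form if and only if
\begin{equation}\label{eq:threshold}
    |b|^{2/3}<1+a^{2/3}.
\end{equation}

\item The planar fields of degree $d$ that have a Lyapunov form constitute a
semialgebraic set, and a description of it over $\mathbb Q$ is computable from
$d$. In particular, existence of a Lyapunov form is decidable for planar
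fields with rational coefficients.

\item There is an $n_0$ such that, for every $n\geq n_0$ and every odd
$d\geq3$, there are homogeneous fields $F_0,F_1$ of degree $d$ on $\R^n$, with
integer coefficients, having the following properties. The field
$F_0+\lambda F_1$ is GAS for every $\lambda\in[0,1]$. No algorithm decides,
given an integer $N\geq2$, whether $F_0+N^{-2}F_1$ has a Lyapunov form.
\end{enumerate}
\end{theorem}

If $\Omega\equiv0$, a Lyapunov form exists exactly when $R<0$ on $\TT$, and
$\norm{x}^2$ is then one. By item~(1), for GAS fields the remaining items
apply equally to weak, nonhomogeneous, or local polynomial Lyapunov functions.

Item~(1) is proved in Subsections~\ref{sec:analytic} and~\ref{sec:psh},
items~(2)--(4) in Subsections~\ref{sec:planar}--\ref{sec:pick}, and item~(5)
in Subsections~\ref{sec:machine} and~\ref{sec:undecidable}.
Section~\ref{sec:remarks} discusses robustness and degree bounds.

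\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{From Real-Analytic Functions to Lyapunov Forms}\label{sec:analytic}

In this subsection $f$ is GAS. The implication (a)$\Rightarrow$(b) is
immediate. For the converse, the leading-term argument of \cite{lf} does not
suffice, since in general the leading term of $V$ has zeros on $S$. We combine
several Taylor terms instead.

\begin{lemma}[Gluing]\label{lem:glue}
Let $Z\subset S$ be compact, and let $P$ be a form of even positive degree
with $P\geq0$ and $\Lie P\leq0$ on $Z$. If some form $Q$ is strict on
$Z\cap\{P=0\}$, then some form is strict on $Z$.
\end{lemma}

\begin{proof}
Passing to even powers, assume that $P$ and $Q$ are nonnegative and have the
same degree $m$. By compactness, after multiplying $Q$ by a small positive
constant, $Q$ is strict on $Z''=Z\cap\{P\leq2Q\}$. On the compact set
$Z'=Z\cap\{Q\leq2P\}$ we have $P>0$, and $Z=Z'\cup Z''$.

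We first find a form that is strict on $Z'$. Let $W$ be a homogeneous function
that is strict on $S$. Since $f$ is odd, we may replace $W$ by a power of
$W(x)+W(-x)$ and assume that it is even and of degree $m$. Then $\log(W/P)$ is
a $C^1$ function on the open subset $\{P>0\}$ of real projective space. The
map $x\mapsto(x^\alpha/P(x))_{|\alpha|=m}$ embeds this subset in a Euclidean
space. By Weierstrass approximation in $C^1$ on that space, there are $k\geq1$
and a form $T$ of degree $km$ such that $\tau=T/P^k$ is close enough to
$\log(W/P)$ to satisfy
\[
    \Lie\log P+\Lie\tau<0\quad\text{on }Z'.
\]
Put $U=P^k+\eps T$. For small $\eps>0$, both $U>0$ and
$s:=\eps/(k(1+\eps\tau))\in(0,1]$ hold on $Z'$. There,
\[
    \tfrac1k\Lie\log U=(1-s)\Lie\log P+s(\Lie\log P+\Lie\tau)<0.
\]

Now consider $P^{N-k}U+Q^N$ for large $N$. On $Z'$ the first summand is
positive and has Lie derivative at most $-cP^N$. On $Z''$ the second is
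positive and has Lie derivative at most $-cQ^N$. Here $c>0$ is independent of
$N$. So the sum is strict on $Z'\cap Z''$. On $Z'\setminus Z''$ we have
$Q<P/2$, so the second summand and its Lie derivative are $O(N2^{-N})P^N$. On
$Z''\setminus Z'$ we have $P<Q/2$, so the first summand and its Lie derivative
are $O(N2^{-N})Q^N$. Hence the sum is strict on $Z$.
\end{proof}

Let $V=P_1+P_2+\cdots$ be as in (b), where $P_j$ is a form of degree $j$. Set
$Z_0=S$ and
\[
    Z_j=\{x\in S:P_1(x)=\cdots=P_j(x)=0\}.
\]
Since $V$ is positive on an initial segment of every ray, these nested compact
sets have empty intersection. Thus one of them is empty.

Let $x(t)$ be a solution with $x(0)\in Z_j$, and fix $t\geq0$. By homogeneity,
$\eps x(t)$ lies on the forward orbit of $\eps x(0)$. As $\eps\downarrow0$,
\[
    0\leq V(\eps x(t))\leq V(\eps x(0))
      =\eps^{j+1}P_{j+1}(x(0))+O(\eps^{j+2}).
\]
It follows that $P_1,\ldots,P_j$ vanish at $x(t)$ and that
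$0\leq P_{j+1}(x(t))\leq P_{j+1}(x(0))$. Therefore $\Lie P_{j+1}^2\leq0$ on
$Z_j$. By Lemma~\ref{lem:glue} with $P=P_{j+1}^2$, if some form is strict on
$Z_{j+1}$, then some form is strict on $Z_j$. Downward induction from the
empty set proves (b)$\Rightarrow$(a).

\subsection{The Plurisubharmonic Criterion}\label{sec:psh}

Approximating a convex Lyapunov function by roots of forms is a standard
device for switched linear systems \cite{mbc}. The next lemma is its
complex-analytic counterpart.

\begin{lemma}[Approximation by forms]\label{lem:bergman}
For every $u\in\mathcal U_n$ there are positive definite forms $P_k$ such that
$(\deg P_k)^{-1}\log P_k\to u$ in $C^1$ on compact subsets of
$\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Replacing $u$ by $(1-\delta)u+\delta\log\norm z$ with $\delta>0$ small, we may
assume that $\e^{-2u}$ defines a metric of positive curvature on the
hyperplane bundle over $\mathbb{CP}^{n-1}$. Let $(s_{k,j})_j$ be a basis of
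the complex homogeneous polynomials of degree $k$, orthonormal for the induced
$L^2$ product. The Tian--Catlin--Zelditch theorem
\cite[Thm.~1]{zelditch} states that
$k^{1-n}\e^{-2ku}\sum_j|s_{k,j}|^2$ converges to a positive constant in
$C^\infty(\mathbb{CP}^{n-1})$. Let $P_k$ be the restriction of
$\sum_j|s_{k,j}|^2$ to $\R^n$, which is a form of degree $2k$, and take
logarithms.
\end{proof}

The lemma gives (c)$\Rightarrow$(a). Conversely, if $P$ is a Lyapunov form of
degree $m$, then
\[
    u(z)=\frac1{2m}\log\bigl(|P(z)|^2+\delta\norm z^{2m}\bigr)
\]
belongs to $\mathcal U_n$, since the logarithm of a sum of squared moduli of
holomorphic functions is plurisubharmonic. It satisfies (c) for small
$\delta>0$. This proves Theorem~\ref{thm:main}(1).

\subsection{Duality in the Plane}\label{sec:planar}

Let $n=2$ and $\Omega\not\equiv0$. A zero of $\Omega$ corresponds to an
invariant line, so $R<0$ at these zeros is necessary for a Lyapunov form. We
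assume this from now on.

Every positive definite binary form is a product of positive definite
quadratics, and each of these is a positive multiple of
$Q_\alpha=r^2|\zeta-\alpha|^2$ for some $\alpha\in\DD$. For $r=1$,
\eqref{eq:polar} gives
\[
    k_\alpha(\zeta):=\frac{\Lie Q_\alpha}{2Q_\alpha}
      =R(\zeta)-\Omega(\zeta)\im\frac{\zeta+\alpha}{\zeta-\alpha}.
\]
Hence a Lyapunov form exists if and only if some convex combination of the
$k_\alpha$ is negative on $\TT$; the weights can be made rational by a small
perturbation. By the Hahn--Banach theorem, no Lyapunov form exists if and only
if there is a nonzero finite positive measure $\mu$ on $\TT$ with
\begin{equation}\label{eq:obstruction}
    \int k_\alpha\dd\mu\geq0\qquad(\alpha\in\DD).
\end{equation}
We call such a $\mu$ an \emph{obstruction}. It satisfies
$\int\Lie\log P\dd\mu\geq0$ for every positive definite form $P$, with the
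integrand evaluated at $r=1$. The integral in \eqref{eq:obstruction} is the
real part of
\begin{equation}\label{eq:Psi}
    \Psi_\mu(\alpha)=\int R\dd\mu
       +i\int\frac{\zeta+\alpha}{\zeta-\alpha}\,\Omega\dd\mu,
\end{equation}
and $\im\Psi_\mu$ is the Poisson integral of $\Omega\mu$.

We use three standard facts about Hardy spaces \cite{duren}. The Poisson
integral of a measure converges radially almost everywhere to the density of
its absolutely continuous part (Fatou). A holomorphic function with
nonnegative real part lies in $H^p$ for $p<1$, and its boundary real part is
integrable. A function in $H^p$ with integrable boundary values lies in $H^1$
(Smirnov).

Let $\mathcal Q=\{w\neq0:0\leq\arg w\leq\pi/2\}$, and define
\[
    E(\alpha)=\exp\left(\frac{i\pi}2
      \mean{\frac{\zeta+\alpha}{\zeta-\alpha}\mathbf 1_{\{\Omega<0\}}}\right).
\]
Then $E$ maps $\DD$ into $\mathcal Q$. Its boundary argument is $0$ where
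$\Omega>0$ and $\pi/2$ where $\Omega<0$. If $\Omega$ has no zeros on $\TT$,
then $E$ is $1$ or $i$. Otherwise, integration gives
\begin{equation}\label{eq:E}
    E(\alpha)^2=\prod_I\e^{-i|I|/2}\,\frac{b_I-\alpha}{a_I-\alpha},
\end{equation}
where $I$ ranges over the component arcs of $\{\Omega<0\}$, and $I$ runs
anticlockwise from $a_I$ to $b_I$ and has length $|I|$.

\begin{lemma}[Reduction to a quadrant]\label{lem:quadrant}
The set $\mathcal C$ consists of the functions $\Phi/E$ with
$\Phi\colon\DD\to\mathcal Q$ holomorphic. Every such $\Phi$ satisfies
$\norm\Phi_{H^{3/2}}\leq2|\Phi(0)|$.
\end{lemma}

\begin{proof}
A function $\Psi\in\mathcal C$ has no zeros, and $\arg\Psi$ is harmonic with
values in $[-\pi/2,\pi/2]$. The boundary sign condition says that
$\arg\Psi+\arg E\in[0,\pi/2]$ almost everywhere on $\TT$. This bounded
harmonic function then takes values in $[0,\pi/2]$ on $\DD$. Conversely,
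$\arg\Phi-\arg E$ lies in $[-\pi/2,\pi/2]$ and has the required boundary
signs. For the norm bound, average
\[
    \cos(3\pi/8)\,|\Phi|^{3/2}\leq\re\bigl(\e^{-i\pi/4}\Phi\bigr)^{3/2}
\]
over circles centred at the origin.
\end{proof}

Thus the integrand in \eqref{eq:J} is integrable away from the zeros of
$\Omega$. It is nonpositive near them, so $J(\Psi)$ is well defined in
$[-\infty,\infty)$.

Suppose that $\mu$ is an obstruction, and put $\Psi=\Psi_\mu$. If
$\Psi\equiv0$, then $\Omega\mu=0$ and $\int R\dd\mu=0$, which contradicts $R<0$
at the zeros of $\Omega$. Hence $\Psi\in\mathcal C$ by Fatou's theorem. By
Lemma~\ref{lem:quadrant}, $\Psi$ converges radially in $L^1$ on each closed
arc free of zeros of $\Omega$. Away from these zeros, $\mu$ is therefore
absolutely continuous with density $(\im\Psi)/\Omega$. Atoms at the zeros
contribute negatively to $\int R\dd\mu$, so
\[
    \re\Psi(0)=\int R\dd\mu\leq\mean{\frac R\Omega\im\Psi}.
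\]
That is, $J(\Psi)\geq0$.

Conversely, suppose that $\Psi\in\mathcal C$ and $J(\Psi)\geq0$. The function
$\rho=(\im\Psi)/\Omega\geq0$ is integrable, because $R\rho$ is integrable and
$R$ is bounded away from zero near the zeros of $\Omega$. So $\Psi$ has
integrable boundary values, and $\Psi\in H^1$. If $\rho=0$, then $\Psi$ is a
positive constant and $J(\Psi)<0$. Hence the measure $\mu$ with density $\rho$
is nonzero. The Schwarz formula for $H^1$ functions gives
$\Psi_\mu=\Psi+J(\Psi)$, which has nonnegative real part. Thus $\mu$ is an
obstruction. This proves Theorem~\ref{thm:main}(2).

\subsection{The Exact Threshold for the Two-Parameter Family}%
\label{sec:threshold}

For \eqref{eq:family} we have $R=-a+b\re\zeta$ and $\Omega=1$, so $\mathcal C$
consists of the holomorphic maps $\DD\to\mathcal Q$. Normalise
$\Psi(0)=\e^{it}$ with $t\in[0,\pi/2]$. Then
\[
    J(\Psi)=-a\sin t-\cos t+\frac b2\im\Psi'(0).
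\]
If $t$ is $0$ or $\pi/2$, then $\Psi$ is constant and $J(\Psi)<0$. Otherwise
$\Psi^2$ is an arbitrary holomorphic map of $\DD$ into the upper half-plane
with value $\e^{2it}$ at $0$. By the Schwarz lemma, $\Psi'(0)$ ranges over the
whole closed disk of radius $\sin2t$. Condition \eqref{eq:J} becomes
\[
    |b|<\frac a{\cos t}+\frac1{\sin t}\qquad(0<t<\pi/2).
\]
The right-hand side attains its minimum $(1+a^{2/3})^{3/2}$ where
$\tan^3t=1/a$. This proves Theorem~\ref{thm:main}(3).

\subsection{A Finite Test in the Plane}\label{sec:pick}

We keep the assumptions of Subsection~\ref{sec:planar}, which are
semialgebraic conditions on $f$. The aim is to evaluate $J$ by residues, so we
first move the poles of $R/\Omega$ off the circle. Put $K=d+2$ and, for
$\eps>0$,
\[
    D_\eps=\Omega^2+\eps^2(4+\zeta^K+\zeta^{-K}),\qquad
    h_\eps=\frac{(R+\eps)\Omega}{D_\eps}.
\]
Note that $D_\eps>0$ on $\TT$. Let
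$J_\eps(\Psi)=\mean{h_\eps\im\Psi}-\re\Psi(0)$.

\begin{lemma}[Regularisation]\label{lem:regularise}
For all small $\eps>0$ we have $J_\eps\geq J$ on $\mathcal C$. If
$\eps_j\downarrow0$ and $J_{\eps_j}(\Psi_j)\geq0$ with $\Psi_j\in\mathcal C$,
then $J(\Psi)\geq0$ for some $\Psi\in\mathcal C$.
\end{lemma}

\begin{proof}
Since $(\im\Psi)/\Omega\geq0$, the first claim follows from
$(R+\eps)\Omega^2\geq RD_\eps$, that is, from
$\Omega^2\geq\eps R(4+2\re\zeta^K)$. This holds for small $\eps$ because
$\Omega^2$ has a positive lower bound on $\{R\geq0\}$.

For the second claim, scale so that $\Psi_j=\Phi_j/E$ with $|\Phi_j(0)|=1$. By
Lemma~\ref{lem:quadrant}, a subsequence of $\Phi_j$ converges weakly in
$H^{3/2}$, and locally uniformly, to some $\Phi$. Since $|\Phi(0)|=1$, the
open mapping theorem shows that $\Phi$ maps into $\mathcal Q$. Put
$\Psi=\Phi/E$ and fix a small $\delta>0$. On $\{|\Omega|\leq\delta\}$ we have
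$h_{\eps_j}\im\Psi_j\leq0$ for large $j$. On the complement, $1/E$ is bounded
and $h_{\eps_j}\to R/\Omega$ uniformly. Therefore
\[
    \mean{\mathbf 1_{\{|\Omega|>\delta\}}\frac R\Omega\im\Psi}\geq\re\Psi(0).
\]
Let $\delta\downarrow0$ and use monotone convergence.
\end{proof}

The discriminant of the polynomial $\eps^{-2}\zeta^KD_\eps$ is a polynomial in
$\eps^{-2}$. It is not identically zero, because $\zeta^{2K}+4\zeta^K+1$ has
simple roots. Hence $D_\eps$ has $2K$ simple zeros for all but finitely many
$\eps$. By symmetry in $\TT$, exactly $K$ of them, say
$\alpha_1,\ldots,\alpha_K$, lie in $\DD\setminus\{0\}$. Put $\alpha_0=0$.

The function $h_\eps$ vanishes at $0$. It also vanishes at the zeros of
$\Omega$ on $\TT$, so $h_\eps/E$ is continuous up to $\TT$ by \eqref{eq:E}. For
$\Psi=\Phi/E$ and $w_j=\Phi(\alpha_j)$, the residue theorem now gives
\begin{equation}\label{eq:residue}
    J_\eps(\Psi)=\im\sum_{j=1}^K
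      \frac{(R(\alpha_j)+\eps)\Omega(\alpha_j)\,w_j}
           {\alpha_jD_\eps'(\alpha_j)E(\alpha_j)}
      -\re\frac{w_0}{E(0)}.
\end{equation}
Squaring maps $\mathcal Q$ bijectively onto the closed upper half-plane with
$0$ removed. By Pick's theorem \cite[Ch.~I, Sec.~2]{garnett}, applied to
$\Phi^2$, given points $w_0,\ldots,w_K\in\mathcal Q$ are the values of a
holomorphic $\Phi\colon\DD\to\mathcal Q$ at $\alpha_0,\ldots,\alpha_K$ if and
only if
\begin{equation}\label{eq:pick}
    \left[\frac{w_j^2-\overline{w}_k^{\,2}}
      {i(1-\alpha_j\overline\alpha_k)}\right]_{j,k=0}^K\succeq0.
\end{equation}

By Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:regularise}, $f$ has no
Lyapunov form exactly when the following statement holds.
\begin{quote}
For every $\eps_0>0$ there are $\eps\in(0,\eps_0)$, distinct zeros
$\alpha_1,\ldots,\alpha_K\in\DD$ of $D_\eps$, and
$w_0,\ldots,w_K\in\mathcal Q$ satisfying \eqref{eq:pick}, for which the
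right-hand side of \eqref{eq:residue} is nonnegative.
\end{quote}
The product in \eqref{eq:E} has at most $d+1$ factors, $\e^{i|I|/2}$ is the
square root of $b_I/a_I$ with argument in $(0,\pi]$, and $E(\alpha)$ is the
square root of the product that lies in $\mathcal Q$. The statement is
therefore a first-order formula over the ordered field $\R$ in the
coefficients of $f$, and it is computable from $d$. Quantifier elimination
\cite{tarski} proves Theorem~\ref{thm:main}(4).

\subsection{A Turing Machine Inside a Flow on a Torus}\label{sec:machine}

A Turing machine is \emph{immortal} if it runs forever from some
configuration, where the state and the two-way infinite tape contents are
arbitrary. Hooper proved that immortality of one-tape machines is undecidable
\cite{hooper}. His theorem was applied to the stability of discrete-time
systems in \cite{bbkt}. We need a version involving a single machine.

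\begin{lemma}[A clocked machine]\label{lem:machine}
There is a deterministic three-tape machine $\mathsf U$, which also reads one
input bit at each step, for which the following set $\mathcal I$ is not
recursive. An integer $N\geq2$ belongs to $\mathcal I$ if $\mathsf U$ has an
infinite run, from some configuration, whose input is $1$ exactly at the steps
in one residue class modulo $N$.
\end{lemma}

\begin{proof}
Enumerate the one-tape machines as $\mathsf M_1,\mathsf M_2,\ldots$. Code the
symbols and the states of $\mathsf M_e$ by binary blocks of a fixed length, in
such a way that every block has a meaning. The first two tapes of $\mathsf U$
are binary. Whatever they contain, they then describe a tape and a state of
$\mathsf M_e$, and every configuration of $\mathsf M_e$ has such a
description.

Call an input $1$ a \emph{tick}. The finite control of $\mathsf U$ counts
ticks modulo two. At an even tick, $\mathsf U$ abandons its current task and
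starts a fixed computation on the third tape, using end markers so that the
old contents are irrelevant. This computation writes the tables of
$\mathsf M_1,\mathsf M_2,\ldots$ in turn. After writing that of $\mathsf M_e$,
it idles for longer than the simulation of one step of $\mathsf M_e$ can take,
and then passes through a state called \emph{ready}. This happens a computable
number $N_e\geq2$ of steps after the tick. If the odd tick finds $\mathsf U$
ready, it applies one step of the tabulated machine to the first two tapes,
halting if that machine halts, and then waits. If the odd tick does not find
it ready, it halts.

For $N=N_e$, any run that reaches an even tick simulates from then on one step
of $\mathsf M_e$ in every $2N$ steps. So $N_e\in\mathcal I$ if and only if
$\mathsf M_e$ is immortal.
\end{proof}

\begin{lemma}[Exact simulation]\label{lem:flow}
There are vector fields $X_0,X_1$ and a function $g\geq0$ on $\TT^{17}$, given
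by trigonometric polynomials with rational coefficients, such that the
following holds for $N\geq2$. If $N\in\mathcal I$, some forward orbit of
$X_0+N^{-2}X_1$ stays in $\{g\leq1\}$. If $N\notin\mathcal I$, every forward
orbit meets $\{g>3\}$.
\end{lemma}

The proof uses the usual affine encoding of tapes, as in \cite{bbkt}, and
Branicky's sample-and-hold device \cite{branicky}, also used in \cite{korda}.
Infinite tapes must be updated with no error at all. We achieve this by
realising the updates as monodromy maps, which are unchanged by small
perturbations of a path.

\begin{proof}
\emph{Step 1: Encoding.} In this proof $|\cdot|$ is the maximum norm. Number
the symbols of $\mathsf U$ from $0$ to $s_0-1$, and fix an integer $\kappa$ with
$\Lambda=\e^{2\pi\kappa}>20s_0$. Split each tape into two stacks whose tops
are the scanned cell and its left neighbour, and encode a stack
$c_0c_1\ldots$ by $\sum_lc_l\Lambda^{-l}$. Together with the number of the
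state, this gives a code $\xi\in\CC^7$. It lies within $1/10$ of the integer
vector $c$ that lists the six top symbols and the state.

Let $(c^j,\iota^j)$, $1\leq j\leq L$, list the pairs of such a vector and an
input bit at which $\mathsf U$ does not halt. In case $j$, the code is updated
by an affine map $A_j$. Each coordinate of $A_j$ is composed of integer
translations, pushes $\xi\mapsto c+\xi/\Lambda$, and pops
$\xi\mapsto\Lambda(\xi-c)$.

Suppose that $\xi^k\in\CC^7$ and indices $j_k$ satisfy
\begin{equation}\label{eq:run}
    |\xi^k-c^{j_k}|\leq\tfrac13,\qquad \xi^{k+1}=A_{j_k}\xi^k\qquad(k\geq0).
\end{equation}
We claim that $\mathsf U$ then has an infinite run with inputs $\iota^{j_k}$.
By induction, each stack coordinate of $\xi^k$ has the form
$\sum_{l=0}^hc_l\Lambda^{-l}+\varrho\Lambda^{-h}$ with $|\varrho|\leq1/3$,
where $c_0,\ldots,c_h$ are the current contents of the cells of that stack
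seen so far. This number is within $1/3$ of $c_0$, so $c^{j_k}$ reports the
top symbol correctly. Rewriting, pushing, and popping with $h\geq1$ preserve
this form. Popping with $h=0$ exposes a cell not seen before. By
\eqref{eq:run} the new coordinate is within $1/3$ of a symbol, which we declare
to be the initial content of that cell. Filling the cells never seen
arbitrarily proves the claim.

\emph{Step 2: Monodromy.} Consider the equation
\begin{equation}\label{eq:fuchs}
    \frac{\dd\eta}{\dd w}=\frac{i\kappa}w\,\eta+\frac1{w-1}
    \qquad(w\in\CC\setminus\{0,1\}).
\end{equation}
Its solutions are $w^{i\kappa}\int w^{-i\kappa}(w-1)^{-1}\dd w$. Continuation
around $|w|=1/2$ acts on $\eta(1/2)$ by an affine map with linear part
$1/\Lambda$. Continuation around $|w-1|=1/2$ adds $2\pi i\,2^{-i\kappa}$. In a
suitable affine coordinate $\xi=\xi(\eta)$, these maps are
$\xi\mapsto\xi/\Lambda$ and $\xi\mapsto\xi+1$. Take seven copies of
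\eqref{eq:fuchs}. Each $A_j$ is then the continuation along a loop $\gamma_j$
in $\CC^7$, based at $w_*=(\frac12,\ldots,\frac12)$, whose coordinates stay on
the two circles. Fix $C$ so that, for each $j$, solutions starting with
$|\xi-c^j|\leq1/3$ satisfy $|\eta|\leq C-1$ along $\gamma_j$.

\emph{Step 3: Ticks.} One machine step will take time $2\pi$. Let
\begin{equation}\label{eq:timer}
    \dot\varphi=1+\cos\varphi+\frac{1-\cos\varphi}{4N^2},
    \qquad s=\tan\frac\varphi2.
\end{equation}
Then $s=2N\tan((t-t_0)/2N)$, with zeros $2\pi N$ apart. If $\Delta$ is the
distance from $t$ to the nearest zero, then $|s|\geq\Delta$, and
$|s|\leq4\Delta/\pi$ when $\Delta\leq\pi$. Let $\iota(\varphi)$ be a
continuous nonincreasing function of $|s|$ that equals $1$ on $[0,2]$, $1/2$
on $[3,4]$, and $0$ on $[9/2,\infty]$. It has two properties.
\begin{itemize}
\item[(i)] If $t_0\equiv\pi/2\pmod{2\pi}$, then $\iota$ is a constant bit on
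each interval $[2\pi k,2\pi k+\pi]$, equal to $1$ exactly when the interval
contains a zero of $s$.
\item[(ii)] If $\iota$ is within $1/4$ of a bit $\iota_k$ at each time
$2\pi k+\pi/2$, $k\geq0$, then $\iota_k=1$ exactly on one residue class modulo
$N$. Indeed, $\Delta\leq\pi$ forces $\iota_k=1$, and $\iota_k=1$ forces
$\Delta<3<\pi$.
\end{itemize}

\emph{Step 4: The differential equation.} The state is
$(t,\varphi,p,\eta)\in\TT^2\times\R\times\CC^7$, where the clock $t$ is taken
modulo $2\pi$. Put
\[
    d_j=\max\{|\xi(\eta)-c^j|,\ |\iota(\varphi)-\iota^j|\}.
\]
The closed sets $\{d_j\leq1/3\}$ are disjoint, so there is a continuous
function $\mathsf j(\varphi,\eta)$ equal to $j$ on the $j$th of them. Choose a
continuous $\chi(t)\geq0$, supported in $[1,2]$, with
$(2L+2)\exp(-\int\chi)\leq1/4$, and put $U_0=\chi(t)(\mathsf j-p)$. Choose a
continuous $W_0(t,p)\in\CC^7$ that equals $w_*$ for $t\in[0,\pi]$ and, when
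$|p-j|\leq1/3$, equals $\gamma_j(t)$ for $t\in[\pi,2\pi]$. Let $\varpi$ be the
least distance from a coordinate of $W_0$ to $\{0,1\}$. Define a compact set
$\mathcal K$ and a bounded open set $\mathcal O\supset\mathcal K$ by
\begin{align*}
    \mathcal K:\quad&|p|\leq L+1,\quad|\eta|\leq C,\quad\varpi\geq\tfrac12,\\
       &\textstyle\min_jd_j\leq\tfrac15\ \text{ if }0<t<\pi;\\
    \mathcal O:\quad&|p|<L+2,\quad|\eta|<C+1,\quad\varpi>\tfrac14,\\
       &\textstyle\min_jd_j<\tfrac14\ \text{ if }1\leq t\leq2.
\end{align*}
Approximate $U_0$ and $W_0$ within a small $\delta$ on $\overline{\mathcal O}$
by functions $U$ and $W(t,p)$ whose real components are polynomials, with
rational coefficients, in $p$, $\re\eta$, $\im\eta$, and the sines and cosines
of the angles. The system consists of \eqref{eq:timer} and
\begin{equation}\label{eq:simulator}
    \dot t=1,\quad\dot p=U,\quad
    \dot\eta_l=\Bigl(\frac{i\kappa\eta_l}{w_l}+\frac1{w_l-1}\Bigr)\dot w_l,
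\end{equation}
where $1\leq l\leq7$, $w=W(t,p)$, and $\dot w=W_t+W_pU$. The constants implied
by $O(\delta)$ below depend only on $\kappa$ and $C$, so $\delta$ can be fixed
independently of $N$.

Consider a forward orbit in $\mathcal O$, starting without loss of generality
at $t=0$. During the first half of the $k$th period, $|w-w_*|\leq\delta$, and
$\eta$ is the value at $w$ of one fixed solution of the seven copies of
\eqref{eq:fuchs} near $w_*$. Let $\xi^k$ be the value of this solution at
$w_*$, in the coordinate $\xi$. Then $\xi(\eta)=\xi^k+O(\delta)$ during this
half-period. By continuity, there is a single $j=j_k$ with $d_j<1/4$ for
$1\leq t\leq2$. Hence $|\dot p-\chi(t)(j-p)|\leq\delta$ throughout the period,
and $|p-j|\leq1/4+2\pi\delta\leq1/3$ during its second half. So $w$ follows
$\gamma_j$ to within $\delta$. By homotopy invariance of analytic
continuation, $\xi^{k+1}=A_j\xi^k$ exactly. Thus \eqref{eq:run} holds, and
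Step~1 and (ii) give $N\in\mathcal I$.

Conversely, let $N\in\mathcal I$ and fix a corresponding run. Start with
$t=p=0$, with $\varphi$ as in (i) and in phase with the input, and with $\eta$
chosen so that $\xi^0$ is the code of the initial configuration. As long as
the orbit remains in $\mathcal O$, the preceding argument shows inductively
that $\xi^k$ is the code of the $k$th configuration. It also shows that
$d_{j_k}\leq1/10+O(\delta)$ in the first half of each period, and that
\[
    |p|\leq L+\tfrac13+2\pi\delta,\quad|\eta|\leq C-1+O(\delta),
    \quad\varpi\geq\tfrac12.
\]
So the orbit is in $\mathcal K$ for as long as it is in $\mathcal O$, and
hence for all positive times.

\emph{Step 5: Passing to a torus.} Write each of the fifteen real variables
$p$, $\re\eta_l$, $\im\eta_l$ as $\tan(\vartheta/2)$ for a new angle
$\vartheta$. Multiply the vector field by $\prod_l|w_l(w_l-1)|^2$ and by a
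high power of $\prod(1+\cos\vartheta)$. These factors are positive on
$\overline{\mathcal O}$ and independent of $N$, so orbits in $\mathcal O$ are
only reparametrised. The result is a trigonometric polynomial field
$X_0+N^{-2}X_1$ on $\TT^{17}$ with rational coefficients. Finally, the Urysohn
and Weierstrass theorems provide a rational trigonometric polynomial $g\geq0$
with $g\leq1$ on $\mathcal K$ and $g>3$ outside $\mathcal O$.
\end{proof}

\subsection{Undecidability Among Stable Vector Fields}\label{sec:undecidable}

Fix a positive integer $\Gamma$ with $|(X_0+\lambda X_1)g|\leq\Gamma/(2\pi)$
for all $\lambda\in[0,1]$. Adjoin one more angle $\psi$, and define on
$\TT^{18}$
\[
    \omega=\Gamma(g+\cos\psi),\qquad
    Y_\lambda=X_0+\lambda X_1+\omega\,\partial_\psi.
\]

\begin{lemma}[Extra damping]\label{lem:damping}
There is a smooth function $B$ on $\TT^{18}$ with $Y_\lambda B\leq\omega$ for
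all $\lambda\in[0,1]$, such that the following holds for $\lambda=N^{-2}$.
\begin{enumerate}
\item If $N\in\mathcal I$, then $Y_\lambda$ has an invariant probability
measure $\nu$ with $\int\omega\dd\nu=0$.
\item If $N\notin\mathcal I$, there is a smooth function $G$ with
$Y_\lambda(B-\tau G)<\omega$ for every $\tau\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta(\psi)\geq0$ be smooth and periodic, with mean $1$ and support in
$\{\cos\psi>0\}$. Let $B(\psi)$ be a periodic primitive of $1-\beta$. Then
$h:=\omega-Y_\lambda B=\beta\omega\geq0$, since $g\geq0$.

Along an orbit with $0\leq g\leq1$, the interval $0\leq\psi\leq\pi$ is forward
invariant. The time integral of $\omega=\dot\psi$ is then bounded, and any
weak limit of time averages along the orbit proves~(1).

If $N\notin\mathcal I$, then by compactness every orbit meets $\{g>3\}$ within
a uniform time. After that, $g\geq2$ and $\dot\psi\geq\Gamma$ for a time
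$2\pi/\Gamma$, so $\psi$ makes a full turn. With $\phi_t$ the flow of
$Y_\lambda$, there is thus a $T$ such that
$\bar h=T^{-1}\int_0^Th\circ\phi_t\dd t$ is positive everywhere. Put
$G=\int_0^T(1-t/T)\,h\circ\phi_t\dd t$. Then $Y_\lambda G=\bar h-h$, so
\[
    \omega-Y_\lambda(B-\tau G)=(1-\tau)h+\tau\bar h>0.\qedhere
\]
\end{proof}

\emph{Coupling to a critical planar field.} Let $f_*=f_{a,b}$ with $a=27/64$
and $b=125/64$. Then $b^{2/3}=1+a^{2/3}$. By Theorem~\ref{thm:main}(3), $f_*$
has no Lyapunov form, whereas $f_{a+\delta,b}$ has one for every $\delta>0$. As
in \cite{lf}, $H=r^2\e^{-b\sin2\theta}$ satisfies
$\mathcal L_{f_*}H=-2ar^2H$.

Write $\vartheta$ for a point of $\TT^{18}$. Let $y(\vartheta)\in\R^\ell$ list
$\cos(j\cdot\vartheta)$ and $\sin(j\cdot\vartheta)$ for all integer vectors
with $0<\norm j_1\leq D$, where $D\geq1$ bounds the degrees of the components
of $Y_\lambda$. Note that $\norm y^2=\ell/2$. The map
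$\vartheta\mapsto[1:y(\vartheta)]$ embeds the torus in $\mathbb{CP}^\ell$.
Extend $B$ smoothly to $\mathbb{CP}^\ell$. The complex Hessian of
$\log\norm z$ is positive definite on $z^\perp$, so we can fix a rational
$\eps>0$ for which the same is true of $\log\norm z+\eps B$. On
$\R^2\times\TT^{18}$, consider
\begin{equation}\label{eq:coupled}
    \dot v=f_*(v)-\eps\,\omega(\vartheta)\norm v^2v,\qquad
    \dot\vartheta=\norm v^2Y_\lambda(\vartheta).
\end{equation}

\emph{Realisation as a cubic field.} We use harmonics as coordinates, as in
\cite{torres}, and add a penalty term off an invariant cone, as in \cite{sll}.
Put $n_0=2\ell+2$ and
\[
    x=(v_0,\ldots,v_\ell)=(v,y_1v,\ldots,y_\ell v)\in\R^{n_0}.
\]
Let $Z$ be the manifold of these points with $v\neq0$. Along
\eqref{eq:coupled}, each component of $\dot x$ is a sum of terms that are
cubic in $v$ and of degree at most two in $y$. Each such term is a cubic
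monomial in $x$. So \eqref{eq:coupled} is the restriction to $Z$ of a
homogeneous cubic field $\widetilde F_\lambda$, affine in $\lambda$, with
rational coefficients.

The torus $y(\TT^{18})$ is cut out by equations of degree at most two with
independent differentials. These are
$\cos^2\vartheta_k+\sin^2\vartheta_k=1$ and, for each remaining coordinate,
one addition formula expressing it through earlier harmonics. Turn them into
quadratic forms in $x$ by the substitutions $y_jy_k\to v_j\cdot v_k$,
$y_j\to v_j\cdot v_0$, and $1\to\norm{v_0}^2$. Adjoin the forms
$\det(v_0,v_j)$ and $\norm x^2-(1+\ell/2)\norm{v_0}^2$. The common zero set of
all these forms is $Z\cup\{0\}$, and their gradients span the normal space at
each point of $Z$.

Let $\sigma$ be the sum of their squares. Near $Z\cap S$, both $\sigma$ and
$\norm{\nabla\sigma}^2$ are comparable to the squared distance to $Z$. Also
$\nabla\sigma\cdot\widetilde F_\lambda=O(\sigma)$ there, because
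$\widetilde F_\lambda$ is tangent to $Z$. Elsewhere on $S$, $\sigma$ is bounded
below, and $\norm{\nabla\sigma}\geq4\sigma$ by Euler's identity. For a large
integer $M$, the cubic field
\[
    F=F_0+\lambda F_1:=\widetilde F_\lambda-M\nabla\sigma
\]
therefore satisfies $\mathcal L_F\sigma\leq-\sigma$ on $S$ for all
$\lambda\in[0,1]$. On $Z$ it still gives \eqref{eq:coupled}.

Suppose that a homogeneous function $Q$ of integer degree $m$ is strict on
$Z\cap S$ for $F$. It is then strict on a neighbourhood of this set, and so
\begin{equation}\label{eq:extend}
    Q^4+M'\sigma^m\ \text{ is strict on }S\text{ for large }M'.
\end{equation}

\emph{Stability.} On $Z$, the function $Q=H(v)\e^{2\eps B(\vartheta)}$
satisfies
\[
    \mathcal L_F\log Q=2\norm v^2(-a-\eps\omega+\eps Y_\lambda B)<0.
\]
Extend it smoothly from $Z\cap S$ to $S$, and then homogeneously of degree
two. By \eqref{eq:extend}, $F$ is GAS for every $\lambda\in[0,1]$.

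\emph{The case $\lambda=N^{-2}$ with $N\in\mathcal I$.} Suppose that $F$ has a
Lyapunov form of degree $m$. On $Z$ it is a family $P_\vartheta(v)$ of
positive definite binary forms, and for $\norm v=1$,
\[
    \mathcal L_{f_*}\log P_\vartheta(v)-m\eps\,\omega(\vartheta)
       +Y_\lambda\log P_\vartheta(v)<0.
\]
Integrate against $\mu\otimes\nu$, where $\mu$ is an obstruction for $f_*$ and
$\nu$ comes from Lemma~\ref{lem:damping}(1). The first term has nonnegative
integral. The second has integral zero, and so does the third, by invariance
of $\nu$. This is a contradiction.

\emph{The case $\lambda=N^{-2}$ with $N\notin\mathcal I$.} Extend the function
$G$ of Lemma~\ref{lem:damping}(2) smoothly to $\mathbb{CP}^\ell$. For small
$\tau>0$, the choice of $\eps$ gives
$\log\norm z+\eps(B-\tau G)\in\mathcal U_{\ell+1}$. Since $\norm{(1,y)}$ is
constant, Lemma~\ref{lem:bergman} provides a positive definite form $\Sigma$
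on $\R^{\ell+1}$ and a $\delta>0$ such that
\[
    (\deg\Sigma)^{-1}Y_\lambda\log\Sigma(1,y)\leq\eps\omega-\delta.
\]
Let $P$ be a Lyapunov form for $f_{a+\delta,b}$, so that
\[
    (\deg P)^{-1}\mathcal L_{f_*}\log P<\delta\norm v^2\qquad(v\neq0).
\]
Passing to powers, assume that $\deg P=\deg\Sigma=m$. Adding the two
inequalities at $\norm v=1$ shows that $P(v)\Sigma(1,y)$ has negative
derivative along \eqref{eq:coupled}. This product is homogeneous of degree $m$
in each of $v$ and $(1,y)$, so it is the restriction to $Z$ of a form of
degree $m$ in $x$. By \eqref{eq:extend}, $F$ has a Lyapunov form.

Thus $F_0+N^{-2}F_1$ has a Lyapunov form if and only if $N\notin\mathcal I$.
Clearing denominators and applying Lemma~\ref{lem:machine} settles the case
$(n,d)=(n_0,3)$. For larger $n$ and $d$, we pad as in \cite{sll}, replacing $F$
by
\[
    (\norm x^2+\norm{x'}^2)^{(d-3)/2}\bigl(F(x),\,-\norm{x'}^2x'\bigr),
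    \quad x'\in\R^{n-n_0}.
\]
If $Q$ is strict on $S$ for $F$ and has degree $m\geq2$, then
$Q(x)+\norm{x'}^m$ is strict for the new field. Conversely, a Lyapunov form
for the new field restricts to one for $F$. This proves
Theorem~\ref{thm:main}(5).

\section{Further Remarks}\label{sec:remarks}

\subsection{A Smaller Counterexample}

For $a=1$ the threshold is $|b|=2\sqrt2$, compared with the sufficient value
$4$ in \cite{lf}. Taking $b=3$ gives
\begin{align*}
    \dot x_1&=2x_1^3-x_1^2x_2-4x_1x_2^2-x_2^3,\\
    \dot x_2&=x_1^3+2x_1^2x_2+x_1x_2^2-4x_2^3.
\end{align*}
This field is GAS and has no local real-analytic Lyapunov function. For $b=2$
a Lyapunov form exists.

\subsection{Open Sets of Counterexamples}

The counterexamples of \cite{lf} were shown to persist within the family
\eqref{eq:family}. The failure of the conjecture is in fact robust under
arbitrary perturbations of the coefficients, in every dimension.

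\begin{theorem}[Robust counterexamples]\label{thm:open}
For every $n\geq2$ and every odd $d\geq3$, the GAS fields with no local
real-analytic Lyapunov function have nonempty interior in the space of
homogeneous polynomial fields of degree $d$ on $\R^n$.
\end{theorem}

\begin{proof}
Suppose that the forward orbits issuing from the open unit ball cover a closed
ball of radius $2$, with centre $c$. Let $P$ be a Lyapunov form of degree $m$
with $\max_SP=1$. For $e\in S$, the polynomial $t\mapsto P(c+2te)$ is bounded
by $1$ on $[-1,1]$ and has leading coefficient $2^mP(e)$. Chebyshev's bound
$2^{m-1}$ on such a coefficient gives $P\leq1/2$ on $S$, a contradiction. The
covering property is open in $f$, by compactness and continuous dependence.
The GAS property is also open, because strictness on $S$ is. By
Theorem~\ref{thm:main}(1), it remains to find one field with both properties.

Choose a Hurwitz matrix $A$ with $x^\top Ax>0$ for some $x$. The forward
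orbits of $\dot x=Ax$ issuing from the open unit ball cover a set
$\{re:0\leq r\leq\varrho,\ e\in O\}$, with $\varrho>1$ and $O\subset S$ open
and nonempty. For $s>1$, the homeomorphism $x\mapsto\norm x^{s-1}x$ carries
the oriented orbits of the linear system to those of
\[
    f(x)=\norm x^{d-3}\bigl(\norm x^2Ax+(s-1)(x^\top Ax)\,x\bigr).
\]
So $f$ is GAS, and $\varrho$ is replaced by $\varrho^s$. For large $s$ the
resulting set contains a closed ball of radius $2$.
\end{proof}

\subsection{Degree Bounds and Certificates of Non-existence}

Existence of a Lyapunov form of a given degree is decidable \cite{tarski}, so
Theorem~\ref{thm:main}(5) has two consequences. First, among the fields
$F_0+N^{-2}F_1$ that have a Lyapunov form, the least degree of one is not
bounded by any computable function of $N$. Second, the set of $N$ for which no
Lyapunov form exists is not recursively enumerable. In large dimensions,
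therefore, no mechanically checkable system of non-existence certificates can
cover all counterexamples to the conjecture.

\section{Conclusion}

For a globally asymptotically stable homogeneous polynomial vector field,
strict homogeneous polynomial, weak local real-analytic, and
plurisubharmonic certificates in the sense of Theorem~\ref{thm:main}(1) exist
or fail together. In the plane their existence is a decidable semialgebraic
condition, equal to \eqref{eq:threshold} for the family of \cite{lf}. In large
dimensions it is undecidable in every odd degree $d\geq3$, even when stability
is known in advance. We have not tried to make $n_0$ small, and our results
leave decidability in dimensions $3\leq n<n_0$ open.

\end{document}
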